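\documentclass[fleqn,reqno,11pt]{article}
\usepackage[hmargin=1.25in,vmargin=1.25in,a4paper,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}

\title{Extremality of the ball for the efficiency of the first Dirichlet eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The efficiency of a domain is the mean-to-peak ratio of its first Dirichlet eigenfunction. It has a maximizer among planar convex domains, whose shape is unknown. We prove that the disk is the unique maximizer among all planar convex domains with a rotational symmetry of order at least three. In this class the Payne--Stakgold constant $2/\pi$ is thus replaced by the sharp value $2J_1(j_{0,1})/j_{0,1}=0.4317\ldots$, with an explicit remainder term. Without any symmetry assumption, and in every dimension, we show that the ball is a strict local maximizer among convex sets, with a quadratic stability estimate. In contrast, $2/\pi$ is optimal among mean convex domains in every dimension $N\ge3$. Whether the disk is the maximizer among all planar convex domains remains open.
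\end{abstract}

\section{Introduction}
Given a bounded domain $\Omega\subset\R^N$, $N\ge2$, we denote by $\lambda_1(\Omega)$ its first Dirichlet eigenvalue and by $u$ the corresponding positive eigenfunction:
\[
-\Delta u=\lambda_1(\Omega)u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),\qquad \sup_\Omega u=1 .
\]
The \emph{efficiency} of $\Omega$ is the scale invariant quantity
\[
E(\Omega)=\frac1{|\Omega|}\int_\Omega u\,dx .
\]
Payne and Stakgold \cite{ps} deduced from the gradient estimate $|\nabla u|^2\le\lambda_1(\Omega)(1-u^2)$ that
\begin{equation}\label{eq:ps}
E(\Omega)\le\frac2\pi
\end{equation}
if $\Omega$ is convex. The same holds if $\Omega$ is smooth and mean convex (see also \cite{sperb}). Some geometric assumption is needed, since the supremum of $E$ over all domains is $1$ in every dimension $N\ge2$ \cite[Theorem 2]{vbk}. The infimum is $0$, even among convex domains \cite{vddg}.

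The constant in \eqref{eq:ps} is the efficiency of an interval, and one would like to know what replaces it for convex sets of a given dimension. Using the log-concavity estimate of Andrews and Clutterbuck \cite{ac}, Della Pietra \cite{dp1} obtained a refinement of \eqref{eq:ps} which in the plane reads
\begin{equation}\label{eq:dp1}
E(\Omega)\le\frac2\pi\int_0^{\pi/2}(\cos s)^{1+\delta}\,ds,\qquad
\delta=\frac{\pi^2}{\lambda_1(\Omega)\operatorname{diam}(\Omega)^2-\pi^2}.
\end{equation}
He also showed that $\limsup E\le4/\pi^2$ along elongating planar convex domains. He deduced that $E$ has a maximizer among planar convex domains, and asked for its shape. In the subsequent paper \cite{dp2} he extended \eqref{eq:ps} to planar domains with at most one hole, and proved that
\begin{equation}\label{eq:dp2}
E(\Omega)<\frac2\pi-\frac{2}{\lambda_1(\Omega)|\Omega|}
\end{equation}
for simply connected ones. The same paper gives an explicit upper bound, approximately $0.630$, for the whole planar convex class.

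The natural candidate for the maximizer is the unit ball $B$. In the plane,
\[
E(B)=\frac{2J_1(j_{0,1})}{j_{0,1}}=0.4317\ldots
\]
The estimates above cannot detect this value, because they compare $\Omega$ with a strip. Indeed, by the Faber--Krahn and isodiametric inequalities, the right-hand sides of \eqref{eq:dp1} and \eqref{eq:dp2} always exceed $1/2$.

This paper has two aims:
\begin{itemize}
\item to prove upper bounds for $E$ with equality for the ball, globally for symmetric planar convex domains and locally in every dimension;
\item to show that, for $N\ge3$, mean convexity does not allow any improvement of the constant in \eqref{eq:ps}.
\end{itemize}

We say that a planar domain has \emph{symmetry of order $n$} if it is invariant under the rotation of angle $2\pi/n$ about some point, called its center. For a convex domain of this kind, let $r_\Omega$ be the conformal radius at the center, and put
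\[
X_\Omega=\frac{|\Omega|}{\pi r_\Omega^2}-1 .
\]
This number is nonnegative and vanishes only for disks (see \eqref{eq:X} below). Our main result is the following.

\begin{theorem}\label{thm:sym}
Let $\Omega\subset\R^2$ be a bounded convex domain with symmetry of order $n\ge3$. Then
\begin{equation}\label{eq:main}
E(\Omega)\le\frac{2J_1(j_{0,1})}{j_{0,1}}\left(1+\frac{X_\Omega}{50}\right)^{-1}.
\end{equation}
In particular $E(\Omega)\le E(B)$, with equality if and only if $\Omega$ is a disk.
\end{theorem}

\begin{remark}
Neither regularity nor closeness to a disk is assumed. Moreover, Chiti's inequality \cite{chiti} (see also \cite{dp2}) gives $E(\Omega)\ge E(B)\,\pi j_{0,1}^2/(\lambda_1(\Omega)|\Omega|)$. Hence, in its class of domains, Theorem \ref{thm:sym} is a strengthening of the Faber--Krahn inequality.
\end{remark}

Near the ball we can remove both the symmetry and the restriction on the dimension.

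\begin{theorem}\label{thm:loc}
For every $N\ge2$ there exist $\eps,c>0$ with the following property. Let
$\Omega=\{r\omega:\ \omega\in\partial B,\ 0\le r<1+\zeta(\omega)\}$
be a convex domain with $|\Omega|=|B|$, barycenter at the origin, and $\|\zeta\|_\infty\le\eps$. Then
\begin{equation}\label{eq:loc}
E(\Omega)\le E(B)-c\,\|\zeta\|_{H^{1/2}(\partial B)}^2 .
\end{equation}
Thus, up to translations and dilations, the ball is a strict local maximizer of $E$ among convex sets, for the Hausdorff distance.
\end{theorem}

The two theorems together show that approximate symmetry is enough. Let $\mathcal S$ be the class of planar convex domains of area $\pi$, centered at the origin, with symmetry of some order $n\ge3$.

\begin{cor}\label{cor:near}
There exists $\eps>0$ such that $E(\Omega)\le E(B)$ for every planar convex domain $\Omega$ within Hausdorff distance $\eps$ of a member of $\mathcal S$. Equality holds only for disks.
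\end{cor}

Our last result concerns another question of \cite{dp1}: the optimality of $2/\pi$ in classes wider than the convex one, when $N>2$.

\begin{theorem}\label{thm:mean}
If $N\ge3$, then
\[
\sup\left\{E(\Omega):\ \Omega\subset\R^N\text{ smooth, bounded, mean convex domain}\right\}=\frac2\pi .
\]
\end{theorem}

\begin{remark}
These results do not fully answer the question of \cite{dp1} on the planar maximizer. Corollary \ref{cor:near} settles a neighborhood of the symmetric class, and \cite[Theorem 4]{dp1} excludes very elongated domains. We conjecture that $E(\Omega)<E(B)$ for the remaining convex domains too, but we do not prove it.
\end{remark}

Section 2 contains the proof of Theorem \ref{thm:sym}. We transplant the problem to the disk by a conformal map, in the manner of P\'olya and Szeg\H{o} \cite{polya}. Since $E$ has no variational characterization, trial functions are replaced by an exact identity for $\int_\Omega u$, obtained from a singular solution of Bessel's equation (Proposition \ref{prop:id}). The error term in this identity is then compared with the excess of area $X_\Omega$. Here we use a Fourier decomposition and an inequality of Nehari \cite{nehari}. In Section 3 we prove Theorem \ref{thm:loc} and Corollary \ref{cor:near}, by a second variation argument of the type introduced by Fuglede \cite{fuglede} (see \cite{bdv,dl} for spectral functionals). Theorem \ref{thm:mean} is proved in Section 4.

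\medskip
The following problems are left open:
\begin{itemize}
\item removing the symmetry assumption in the inequality $E(\Omega)\le E(B)$, already for centrally symmetric planar convex domains;
\item proving a global result in dimension $N\ge3$, for instance for convex bodies with the symmetries of a regular polytope.
\end{itemize}

\section{Proof of Theorem \ref{thm:sym}}
In this section $B$ is the unit disk of $\mathbb C$, $j=j_{0,1}$, $\lambda=\lambda_1(\Omega)$ and $X=X_\Omega$. We use the numerical values
\[
j^2<5.7832,\qquad jJ_1(j)<1.25,\qquad j/j_{3,1}<0.377 .
\]
We may assume that $\Omega$ is centered at the origin and that $r_\Omega=1$.

\subsection{Conformal transplantation}
Let $\varphi:B\to\Omega$ be the conformal map with $\varphi(0)=0$ and $\varphi'(0)=1$. By uniqueness it commutes with the rotation of angle $2\pi/n$, so that
\[
\varphi'(z)=\sum_{k\ge0}b_kz^k,\qquad b_0=1 .
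\]
Here and in the rest of the section, \emph{the indices $k,\ell,K$ run over multiples of $n$}. Put $a_k=|b_k|^2/(k+1)$. The area formula gives
\begin{equation}\label{eq:X}
|\Omega|=\pi(1+X),\qquad X=\sum_{k>0}a_k .
\end{equation}
We split $X=X_1+X_2$, where $X_1=a_n$ and $X_2=\sum_{k\ge2n}a_k$. Convexity enters the proof only through the next lemma.

\begin{lemma}\label{lem:coef}
We have $X_1\le\frac19$ and $X\le\frac3{10}$.
\end{lemma}

\begin{proof}
Since $\Omega$ is convex, the function $1+z\varphi''/\varphi'=1+\sum_{k>0}c_kz^k$ has positive real part. Hence $|c_k|\le2$, by Carath\'eodory's lemma (see \cite[Chapter 2]{duren}). As $n\ge3$, the series $\log\varphi'=\sum_{k>0}c_kz^k/k$ is majorized, coefficient by coefficient, by $-\frac23\log(1-z^n)$. Taking exponentials, we get
\[
|b_{ni}|\le\beta_i\quad(i=1,2,\dots),\qquad\text{where}\quad(1-w)^{-2/3}=\sum_{i\ge0}\beta_iw^i .
\]
Since $\beta_1=2/3$, we have $X_1\le1/9$. Moreover $\pi(1+X)\le\pi\sum_{i\ge0}\beta_i^2/(3i+1)$. The right-hand side is the area of the image of $B$ under $z\mapsto\int_0^z(1-w^3)^{-2/3}dw$, which is an equilateral triangle of circumradius $\Gamma(1/3)^2/(3\Gamma(2/3))$. Therefore
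\[
1+X\le\frac{\sqrt3}{12\pi}\,\frac{\Gamma(1/3)^4}{\Gamma(2/3)^2}=1.2905\ldots\qedhere
\]
\end{proof}

Let $\rho=|\varphi'|^2$ and $U=u\circ\varphi$. Then $U\in H_0^1(B)$, $0<U\le1$, and
\begin{equation}\label{eq:U}
-\Delta U=\lambda\rho U\quad\text{in }B .
\end{equation}
The eigenvalue being simple, $U$ is invariant under the rotation of angle $2\pi/n$. We set
\begin{equation}\label{eq:m}
m=\frac1\pi\int_B\rho U,\qquad\text{so that}\qquad E(\Omega)=\frac m{1+X}.
\end{equation}

We write $z=e^{-t+i\theta}$ with $t>0$, and denote by $\langle f\rangle=\langle f\rangle(t)$ the mean of $f$ with respect to $\theta$. Thus
\[
\langle\rho\rangle=1+\sum_{k>0}|b_k|^2e^{-2kt}\ge1 .
\]
The trial function $J_0(j|z|)$ then gives the P\'olya--Szeg\H{o} bound $\lambda\le j^2$.

Finally, we decompose $U$ as
\[
U=U_0+v,\qquad U_0=\langle U\rangle .
\]
Averaging \eqref{eq:U} we find
\begin{equation}\label{eq:U0}
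-U_0''=\lambda e^{-2t}\langle\rho U\rangle,\qquad U_0(0)=0 .
\end{equation}
As $t\to\infty$ we have $U_0\to u(0)$ and $U_0'=O(e^{-2t})$. Integrating \eqref{eq:U0} gives $U_0'(0)=\lambda m/2$. Since $U_0$ is concave, it follows that
\begin{equation}\label{eq:U0bound}
0\le U_0(t)\le\frac{\lambda m}2\,t .
\end{equation}

\subsection{An identity for the integral of the eigenfunction}
Let $\Psi=\Psi(t)$ be the solution of
\[
\Psi''+\lambda e^{-2t}\Psi=0,\qquad\Psi(0)=1,\qquad\Psi'(0)=2 .
\]
It is a radial solution of the Helmholtz equation in $B\setminus\{0\}$, and $\Psi=O(t)$ as $t\to\infty$. The initial slope $2$ is chosen so that the function $w(\kappa)/\kappa^2$ below has its maximum over $(0,j]$ at $\kappa=j$.

\begin{prop}\label{prop:id}
We have
\begin{equation}\label{eq:id}
m\le E(B)+\frac1\pi\int_B\Psi\,(\langle\rho\rangle-1)\,U_0+\frac1\pi\int_B\Psi\rho\,v .
\end{equation}
Moreover,
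\begin{equation}\label{eq:Psi}
|\Psi(t)|\le1+2t\qquad\text{for all }t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\kappa=\sqrt\lambda\in(0,j]$ and $Z(t)=J_0(\kappa e^{-t})$. The function $Z$ solves the same equation as $\Psi$ and is positive for $t>0$. The Wronskian is constant:
\[
\Psi Z'-\Psi'Z=w(\kappa):=\kappa J_1(\kappa)-2J_0(\kappa).
\]
In particular $\Psi'\to-w(\kappa)$ as $t\to\infty$. By \eqref{eq:U0},
\[
(\Psi U_0'-\Psi'U_0)'=-\lambda e^{-2t}\,\Psi\,\langle(\rho-1)U\rangle .
\]
Integrating over $(0,\infty)$, we obtain the identity
\begin{equation}\label{eq:exact}
m=\frac{2w(\kappa)}{\kappa^2}\,u(0)+\frac1\pi\int_B\Psi\,(\rho-1)\,U .
\end{equation}
On $(0,j]$ we have
\[
\frac d{d\kappa}\,\frac{w(\kappa)}{\kappa^2}=\frac{(\kappa^2+4)J_0(\kappa)}{\kappa^3}\ge0,
\qquad\text{hence}\qquad
\frac{2w(\kappa)}{\kappa^2}\le\frac{2J_1(j)}j=E(B).
\]
Since $0<u(0)\le1$ and $\langle v\rangle=0$, inequality \eqref{eq:id} follows from \eqref{eq:exact}. We also record that $w(\kappa)\le jJ_1(j)<1.25$.

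We turn to \eqref{eq:Psi}. As long as $\Psi$ is positive it is concave, so that $\Psi\le1+2t$. This concludes the proof if $\Psi$ has no zero. Otherwise, let $t_0$ be its first zero. On $[0,t_0]$ we have $\Psi''\ge-6e^{-2t}(1+2t)\ge-6$. Thus $\Psi\ge1+2t-3t^2$ there, and $t_0\ge1$. Consequently $Z(t_0)\ge1-\lambda e^{-2}/4>0.8$, and
\[
0<-\Psi'(t_0)=\frac{w(\kappa)}{Z(t_0)}<2 .
\]
Since $(\Psi/Z)'=-w(\kappa)/Z^2<0$, the function $\Psi$ is negative, hence convex, on $(t_0,\infty)$. Therefore $-2(t-t_0)\le\Psi(t)<0$ for $t>t_0$.
\end{proof}

\subsection{Estimates for the nonradial part}
We write $\|v\|^2=\frac1\pi\int_B|\nabla v|^2$. We need the following form of the Faber--Krahn inequality.

\begin{theorem1}[Nehari \cite{nehari}; see also \cite{bandle}]
Let $\sigma\ge0$ be continuous and integrable in $B$, with $\log\sigma$ subharmonic. Then, for every $V\in H_0^1(B)$,
\[
\int_B\sigma V^2\le\frac1{\pi j^2}\int_B\sigma\ \int_B|\nabla V|^2 .
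\]
\end{theorem1}

This is usually stated for densities that are smooth and positive up to the boundary. The version above follows by dilating $\sigma$, adding a small constant, mollifying, and applying Fatou's lemma.

\begin{lemma}\label{lem:coer}
We have
\[
\frac{11}{15}(1-X)\,\|v\|^2\le\frac\lambda\pi\int_BU_0\,\rho\,v .
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq:U} with $v$, we get
\begin{equation}\label{eq:test}
\int_B|\nabla v|^2-\lambda\int_B\rho v^2=\lambda\int_BU_0\,\rho\,v .
\end{equation}
Only angular frequencies of modulus at least $3$ occur in $v$, so that
\[
\int_Bv^2\le\frac1{j_{3,1}^2}\int_B|\nabla v|^2 .
\]
Next, write $v(z)=V(z^n)$ and $\varphi'(z)-1=z^nG(z^n)$, with $G$ holomorphic, and let $\sigma(w)=n^{-2}|w|^{2/n}|G(w)|^2$. Then $\log\sigma$ is subharmonic, and the change of variable $w=z^n$ gives
\[
\int_B\sigma=\frac{\pi X}n,\qquad
\int_B|\varphi'-1|^2v^2=n\int_B\sigma V^2,\qquad
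\int_B|\nabla v|^2=n\int_B|\nabla V|^2 .
\]
By Nehari's theorem,
\[
\int_B|\varphi'-1|^2v^2\le\frac X{3j^2}\int_B|\nabla v|^2 .
\]
The triangle inequality in $L^2$ and the bound $\lambda\le j^2$ now yield
\[
\lambda\int_B\rho v^2\le\Big(0.377+\sqrt{X/3}\Big)^2\int_B|\nabla v|^2
\le\Big(\frac4{15}+\frac{11}{15}X\Big)\int_B|\nabla v|^2 .
\]
In the last step we used $(a+b)^2\le\frac{11}6a^2+\frac{11}5b^2$. We conclude by \eqref{eq:test}.
\end{proof}

The next proposition bounds both the integral in Lemma \ref{lem:coer} and the last term of \eqref{eq:id}.

\begin{prop}\label{prop:dual}
Let $h=h(t)$ satisfy $|h(t)|\le\alpha+\beta t$, with $\alpha,\beta\ge0$. Then
\[
\left|\frac1\pi\int_Bh\,\rho\,v\right|\le(\alpha M_0+\beta M_1)\,\|v\|,
\]
where $M_0,M_1\ge0$ are given by
\begin{align*}
M_0^2&=(1+2X)\,(0.025\,X_1+0.037\,X_2),\\
M_1^2&=(1+2X)\,(0.00152\,X_1+0.00049\,X_2).
\end{align*}
\end{prop}

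\begin{proof}
\textbf{Step 1: Fourier decomposition.} We write $v=2\re\sum_{\ell>0}v_\ell(t)e^{i\ell\theta}$. Then
\[
\|v\|^2=\sum_{\ell>0}\nu_\ell^2,\qquad
\nu_\ell^2=4\int_0^\infty\big(|v_\ell'|^2+\ell^2|v_\ell|^2\big)\,dt .
\]
The $\ell$-th Fourier coefficient of $\rho$ is $\sum_{k\ge0}b_{k+\ell}\overline{b_k}\,e^{-(2k+\ell)t}$. Setting
\[
K=k+\ell,\qquad p=2k+\ell+2=K+k+2,
\]
we obtain $\left|\frac1\pi\int_Bh\rho v\right|\le\alpha S_0+\beta S_1$, where
\[
S_i=\sum_{\ell>0}\sum_{k\ge0}|b_k||b_K|\cdot4\int_0^\infty t^ie^{-pt}|v_\ell|\,dt,\qquad i=0,1 .
\]
We have to show that $S_i\le M_i\|v\|$.

\textbf{Step 2: the one-dimensional integrals.} Let $\mathcal G$ be the inverse of $-d^2/dt^2+\ell^2$ on $H_0^1(0,\infty)$. For $p,q>\ell$,
\[
\mathcal G(e^{-pt})=\frac{e^{-\ell t}-e^{-pt}}{p^2-\ell^2},\qquad
\int_0^\infty e^{-qt}\,\mathcal G(e^{-pt})\,dt=\frac1{(p+\ell)(q+\ell)(p+q)} .
\]
We evaluate the last expression, and its mixed derivative $\partial_p\partial_q$, at $q=p$. Since $p+\ell=2(K+1)$, this gives
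\[
4\int_0^\infty t^ie^{-pt}\,\mathcal G(t^ie^{-pt})\,dt=\frac{(\tau_{k,K})^i}{2p(K+1)^2},\qquad
\tau_{k,K}=\Big(\frac1{2p}+\frac1{2K+2}\Big)^2+\frac1{4p^2}.
\]
We apply the Cauchy--Schwarz inequality for the energy scalar product to $\mathcal G(t^ie^{-pt})$ and $|v_\ell|$. Recalling that $|b_k|^2=(k+1)a_k$, we find
\[
S_i\le\sum_{\ell>0}\nu_\ell\sum_{k\ge0}\Big(a_k\,a_K\,\gamma_{k,K}(\tau_{k,K})^i\Big)^{1/2},\qquad
\gamma_{k,K}=\frac{k+1}{2(K+1)(K+k+2)} .
\]
Since $a_0=1$ and $\sum_{k>0}a_k=X$, any real numbers $s_k$ satisfy
\[
\Big(\sum_{k\ge0}\sqrt{a_k}\,s_k\Big)^2\le(1+2X)\Big(s_0^2+\frac12\sum_{k>0}s_k^2\Big).
\]
We use this for the inner sum, and then the Cauchy--Schwarz inequality in $\ell$. The result is
\begin{equation}\label{eq:Si}
S_i^2\le\|v\|^2(1+2X)\sum_{K>0}a_K\,C_i(K),
\end{equation}
where
\[
C_i(K)=\gamma_{0,K}(\tau_{0,K})^i+\frac12\sum_{0<k<K}\gamma_{k,K}(\tau_{k,K})^i .
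\]

\textbf{Step 3: the constants.} Note that $\gamma_{0,K}$ decreases with $K$, and that $\tau_{k,K}$ decreases with both $k$ and $K$. If $K=n$, the sum in $C_i(K)$ is empty. As $\gamma_{0,3}=1/40$ and $\tau_{0,3}=0.060625$, we get
\[
C_0(n)\le0.025,\qquad C_1(n)\le0.00152 .
\]
Now let $K\ge2n$, so that either $K=6$ or $K\ge8$. The sum has at most $K/3-1$ terms, and the mean of its indices is $K/2$. The function $k\mapsto\gamma_{k,K}$ is concave, so Jensen's inequality gives
\[
\sum_{0<k<K}\gamma_{k,K}\le\frac{(K-3)(K+2)}{6(K+1)(3K+4)}\le\frac1{18}.
\]
Since $\gamma_{0,6}=1/112$, it follows that
\[
C_0(K)\le\frac1{112}+\frac1{36}<0.037 .
\]
For $C_1$ we use $\tau_{0,6}<0.0219$, $\tau_{3,6}<0.0158$, $\tau_{3,8}<0.0104$ and $\gamma_{3,6}=2/77$. In the two cases,
\[
C_1(6)\le\frac{0.0219}{112}+\frac{0.0158}{77},\qquad
C_1(K)\le\frac{0.0219}{112}+\frac{0.0104}{36}\quad(K\ge8).
\]
Both numbers are smaller than $0.00049$. Inserting these bounds in \eqref{eq:Si} completes the proof.
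\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:sym}]
We estimate the two integrals in \eqref{eq:id}. By \eqref{eq:U0bound} and \eqref{eq:Psi},
\begin{align}
\frac1\pi\int_B\Psi\,(\langle\rho\rangle-1)\,U_0
&\le\lambda m\sum_{k>0}|b_k|^2\int_0^\infty t(1+2t)e^{-(2k+2)t}\,dt\notag\\
&=\lambda m\sum_{k>0}\frac{k+3}{4(k+1)^2}\,a_k
\le j^2m\Big(\frac3{32}X_1+\frac9{196}X_2\Big)\notag\\
&\le m\,(0.543\,X_1+0.266\,X_2).\label{eq:rad}
\end{align}
Lemma \ref{lem:coer} and Proposition \ref{prop:dual} with $h=U_0$ give
\[
\|v\|\le\frac{15\,\lambda^2}{22}\,\frac{m\,M_1}{1-X}\le22.81\,\frac{m\,M_1}{1-X}.
\]
Moreover,
\[
(M_0+2M_1)M_1\le\frac1{10}M_0^2+\frac92M_1^2\le(1+2X)(0.00934\,X_1+0.00591\,X_2).
\]
Hence Proposition \ref{prop:dual} with $h=\Psi$ yields
\begin{equation}\label{eq:nonrad}
\frac1\pi\int_B\Psi\rho\,v\le m\,s\,(0.214\,X_1+0.135\,X_2),\qquad s=s(X)=\frac{1+2X}{1-X}.
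\end{equation}
By \eqref{eq:id}, \eqref{eq:rad} and \eqref{eq:nonrad},
\begin{equation}\label{eq:Phi}
m\,(1-\Phi)\le E(B),\qquad\Phi=(0.543+0.214\,s)X_1+(0.266+0.135\,s)X_2 .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\Phi\le\frac{49}{50}\,\frac X{1+X}.
\end{equation}
If $X\le1/9$, then $s\le11/8$ and $\Phi\le0.838\,X$, while the right-hand side of \eqref{eq:claim} is at least $0.882\,X$. By Lemma \ref{lem:coef}, the remaining case is $1/9\le X\le3/10$. Since $X_1\le1/9$, we then have
\[
\Phi\le\Phi_*(X):=\frac{0.543+0.214\,s}9+(0.266+0.135\,s)\Big(X-\frac19\Big).
\]
The function $s$ is positive, increasing and convex, so $\Phi_*$ is convex on $[1/9,3/10]$. The right-hand side of \eqref{eq:claim} is concave. It is therefore enough to compare the two functions at the endpoints. At $X=1/9$ this has just been done. At $X=3/10$ we have $s=16/7$ and
\[
\Phi_*(3/10)<0.224<0.226<\frac{49}{50}\cdot\frac3{13}.
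\]
This proves \eqref{eq:claim}. Finally, \eqref{eq:m} and \eqref{eq:Phi} give
\[
E(\Omega)\le\frac{E(B)}{(1+X)(1-\Phi)}\le\frac{E(B)}{1+X/50},
\]
which is \eqref{eq:main}. By \eqref{eq:X}, $X=0$ only if $\varphi(z)=z$, that is, only if $\Omega$ is a disk.
\end{proof}

\begin{remark}
The conclusions of Lemma \ref{lem:coef} hold trivially when $X\le1/9$. Hence \eqref{eq:main} is also valid for every bounded simply connected domain with symmetry of order $n\ge3$ and $|\Omega|\le\frac{10}9\pi r_\Omega^2$, whatever the regularity of its boundary.
\end{remark}

\section{Perturbations of the ball and proofs of Theorem \ref{thm:loc} and Corollary \ref{cor:near}}
In this section $N\ge2$, $\nu=N/2-1$ and $j=j_{\nu,1}$, so that $\lambda_1(B)=j^2$. We denote by $u_B$ the first eigenfunction of $B$, with $u_B(0)=1$, and by $\langle\cdot\rangle$ the mean over $\partial B$. For a function $\zeta$ on $\partial B$, we write $\zeta=\sum_{k\ge0}\zeta_k$ for its expansion in spherical harmonics, and we use the norm
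\[
\|\zeta\|_{H^{1/2}}^2=\sum_{k\ge0}(k+1)\langle\zeta_k^2\rangle .
\]
All constants depend only on $N$.

For $\zeta$ small in $W^{1,\infty}(\partial B)$, let $\Omega_\zeta$ be the domain with radial function $1+\zeta$, and let $u$ be its first eigenfunction. We study the functional
\[
\mathcal F(\zeta)=\frac1{|\Omega_\zeta|\,u(0)}\int_{\Omega_\zeta}u\,dx\ \ge\ E(\Omega_\zeta).
\]

\subsection{A second order expansion}
A convex set close to the ball is close to it in the Lipschitz norm, but in general not in $C^2$. We therefore need an expansion whose remainder involves only the Lipschitz norm.

\begin{prop}\label{prop:taylor}
There is a quadratic form $Q$, bounded on $H^{1/2}(\partial B)$, such that for $\|\zeta\|_{W^{1,\infty}}$ small enough
\[
\big|\mathcal F(\zeta)-E(B)-Q(\zeta)\big|\le C\,\|\zeta\|_{W^{1,\infty}}\|\zeta\|_{H^{1/2}}^2 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: holomorphic extension.} We extend $\zeta$ to a function $\tilde\zeta$ in $B$ by mollifying at scale $1-|x|$ and multiplying by a cut-off which vanishes in $B_{1/2}$. This standard extension is linear. It is bounded from $W^{1,\infty}(\partial B)$ to $W^{1,\infty}(B)$, and from $H^{1/2}(\partial B)$ to $H^1(B)$. For small real $\zeta$, the map $T(x)=(1+\tilde\zeta(x))x$ is bi-Lipschitz from $B$ onto $\Omega_\zeta$. With $\rho=\det DT$ and $A=\rho\,DT^{-1}DT^{-\top}$, a multiple $U$ of $u\circ T$ solves
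\[
-\dive(A\nabla U)=\lambda\rho U,\qquad U\in H_0^1(B),\qquad\int_BUu_B=\int_Bu_B^2 .
\]
This system also makes sense for complex $\zeta$. Since $j^2$ is a simple eigenvalue, the map
\begin{equation}\label{eq:iso}
(V,\mu)\longmapsto(-\Delta-j^2)V-\mu u_B
\end{equation}
is an isomorphism from $\{V\in H_0^1:\int_BVu_B=0\}\times\mathbb C$ onto $H^{-1}$. By the implicit function theorem, the system has a solution $(U,\lambda)$ near $(u_B,j^2)$ which is holomorphic in $\zeta$ for $\|\zeta\|_{W^{1,\infty}}<2\eps_0$. If $\eps_0$ is small and $\zeta$ is real, this solution is the first eigenpair.

Fix a radial function $0\le\chi\in C_c^\infty(B_{1/2})$, not identically zero. In $B_{1/2}$ we have $\Delta U+\lambda U=0$. By the mean value property, $\int_B\chi U=c(\lambda)U(0)$, where $c$ is entire and $c(j^2)>0$. Thus
\begin{equation}\label{eq:Fhol}
\mathcal F(\zeta)=c(\lambda)\,\frac{\int_B\rho U}{\int_B\rho\ \int_B\chi U},
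\end{equation}
and this formula extends $\mathcal F$ holomorphically.

\textbf{Step 2: a quadratic bound for complex $\zeta$.} Let $\delta=\|\zeta\|_{H^{1/2}}$, and let $A_1,\rho_1$ be the parts of $A,\rho$ which are linear in $\zeta$. Then
\[
\|A-I\|_2+\|\rho-1\|_2\le C\delta,\qquad
\|A-I-A_1\|_1+\|\rho-1-\rho_1\|_1\le C\delta^2 .
\]
The differences $V=U-u_B$ and $\mu=\lambda-j^2$ satisfy
\[
-\dive(A\nabla V)-\lambda\rho V-\mu\rho u_B=\dive\big((A-I)\nabla u_B\big)+j^2(\rho-1)u_B .
\]
The left-hand side is a small perturbation of \eqref{eq:iso}, and $u_B\in C^1(\overline B)$. Hence $\|V\|_{H^1}+|\mu|\le C\delta$. For each fixed $\phi\in C^1(\overline B)$ vanishing on $\partial B$, it follows that
\[
\int_B\big(\nabla V\cdot\nabla\phi-j^2V\phi-\mu u_B\phi\big)
=\int_B\big(j^2\rho_1u_B\phi-A_1\nabla u_B\cdot\nabla\phi\big)+O(\delta^2).
\]
The choice $\phi=u_B$ shows that $\mu$ is linear in $\zeta$, up to an error $O(\delta^2)$. Given $f\in C^\infty(\overline B)$, we may also choose $\phi$ such that $(-\Delta-j^2)\phi-f$ is a multiple of $u_B$. This gives the same conclusion for $\int_BfV$. We use it with $f=1$ and $f=\chi$, and we note that $\int_B(\rho-1)V=O(\delta^2)$. Then \eqref{eq:Fhol} gives
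\[
\mathcal F(\zeta)=E(B)+L(\zeta)+O(\delta^2),
\]
with $L$ linear and bounded on $H^{1/2}$. Since $\mathcal F$ is invariant under rotations, $L$ is a multiple of the mean value. Since $\mathcal F=E(B)$ on constant functions, $L=0$.

\textbf{Step 3: Cauchy estimates.} Let $\zeta\ne0$ be such that $R=\eps_0/\|\zeta\|_{W^{1,\infty}}\ge2$. The function $s\mapsto\mathcal F(s\zeta)-E(B)$ is holomorphic for $|s|\le R$ and vanishes to second order at $0$. By Step 2, it is bounded by $CR^2\delta^2$. Its $i$-th Taylor coefficient is therefore at most $CR^{2-i}\delta^2$ in modulus. The coefficient of order two is a quadratic form $Q(\zeta)$, with $|Q(\zeta)|\le C\delta^2$. The sum of the higher coefficients is at most $C\delta^2/R$ in modulus, which is the assertion.
\end{proof}

\begin{prop}\label{prop:Q}
There is $c>0$ such that
\[
Q(\zeta)\le-c\sum_{k\ge2}(k+1)\langle\zeta_k^2\rangle+C\langle\zeta_1^2\rangle .
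\]
\end{prop}

\begin{proof}
By scale invariance, $\mathcal F(s(\zeta+a))=\mathcal F(s\zeta/(1+sa))$ for every constant $a$. Hence $Q(\zeta+a)=Q(\zeta)$. By density, we may thus assume that $\zeta$ is a finite sum of harmonics of degree $k\ge1$. Put
\[
y_k(r)=\frac{r^{-\nu}J_{\nu+k}(jr)}{J_{\nu+k}(j)},\qquad\Lambda_k=y_k'(1),\qquad g=-u_B'(1),
\]
and consider
\[
u_s(r\omega)=u_B(r)+s\,g\sum_ky_k(r)\zeta_k(\omega).
\]
This function solves $\Delta u_s+j^2u_s=0$ in $\R^N$, and $u_s(0)=1$. For small real $s$ it is the first eigenfunction of its nodal domain $\Omega^s$ containing the origin. Since $u_B''(1)=(N-1)g$, the radial function of $\Omega^s$ is
\[
1+s\zeta+s^2\Big(\frac{N-1}2\zeta^2+\zeta\sum_k\Lambda_k\zeta_k\Big)+O(s^3)\qquad\text{in }C^1(\partial B).
\]
It follows that
\[
\frac{|\Omega^s|}{|B|}=1+s^2N\sum_k(N-1+\Lambda_k)\langle\zeta_k^2\rangle+O(s^3).
\]
Next, $\int_Bu_s=\int_Bu_B=g|\partial B|/j^2$. The layer between $\partial B$ and $\partial\Omega^s$ contributes $\frac12gs^2\int_{\partial B}\zeta^2+O(s^3)$ to the integral of $u_s$. Therefore
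\[
\frac{\int_{\Omega^s}u_s}{\int_Bu_B}=1+s^2\,\frac{j^2}2\langle\zeta^2\rangle+O(s^3).
\]
Comparing with Proposition \ref{prop:taylor}, we obtain
\[
Q(\zeta)=-E(B)\sum_{k\ge1}q_k\langle\zeta_k^2\rangle,\qquad q_k=N(N-1+\Lambda_k)-\frac{j^2}2 .
\]

It remains to bound $q_k$ from below, using classical facts on Bessel functions \cite{watson}. We have
\[
\Lambda_k=k-\frac{jJ_{\nu+k+1}(j)}{J_{\nu+k}(j)}=k-\sum_{i\ge1}\frac{2j^2}{j_{\nu+k,i}^2-j^2}.
\]
The zeros increase with the order, so $\Lambda_k-k$ increases with $k$. The three-term recurrence and $J_\nu(j)=0$ give $\Lambda_2=j^2/N-N$. Thus
\[
q_k\ge N(k-2)+\frac{j^2}2-N\qquad(k\ge2).
\]
Finally $j^2>2N$, by Rayleigh's formula $\sum_{i\ge1}j_{\nu,i}^{-2}=1/(2N)$. Hence $q_k\ge c(k+1)$ for $k\ge2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:loc} and Corollary \ref{cor:near}}
\begin{proof}[Proof of Theorem \ref{thm:loc}]
By convexity, $\|\zeta\|_{W^{1,\infty}}\le C\sqrt\eps$ (see \cite{fuglede}). The conditions on the volume and the barycenter read
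\[
\langle(1+\zeta)^N\rangle=1,\qquad\langle(1+\zeta)^{N+1}\omega\rangle=0 .
\]
They imply $\langle\zeta_0^2\rangle+\langle\zeta_1^2\rangle\le C\eps^2\langle\zeta^2\rangle$. Propositions \ref{prop:taylor} and \ref{prop:Q} then give
\[
E(\Omega)\le\mathcal F(\zeta)\le E(B)-(c-C\sqrt\eps)\,\|\zeta\|_{H^{1/2}}^2,
\]
and \eqref{eq:loc} follows for $\eps$ small enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:near}]
If a member of $\mathcal S$ contains a point $x$, it contains the disk of radius $|x|/2$ about the origin. Hence $\mathcal S$ is uniformly bounded. It is also closed for the Hausdorff distance: along a convergent sequence, either some order of symmetry occurs infinitely often, or the limit is a disk. So $\mathcal S$ is compact.

Suppose that the statement fails. Then there are convex domains $\Omega_i$, none of which is a disk, with $E(\Omega_i)\ge E(B)$ and converging to some $\Omega\in\mathcal S$. By the Payne--Stakgold gradient estimate their eigenfunctions, extended by zero, are uniformly Lipschitz. They therefore converge uniformly to the eigenfunction of $\Omega$. Thus $E(\Omega)\ge E(B)$, and $\Omega=B$ by Theorem \ref{thm:sym}. After translating and rescaling $\Omega_i$, this contradicts Theorem \ref{thm:loc} for large $i$.
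\end{proof}

\section{Proof of Theorem \ref{thm:mean}}
The idea is that a thin plate with a rounded rim is mean convex, whatever the shape of its base.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By \eqref{eq:ps} the supremum is at most $2/\pi$. Since $N-1\ge2$, by \cite[Theorem 2]{vbk} there are domains $D\subset\R^{N-1}$ of finite measure with $E(D)$ arbitrarily close to $1$. It is thus enough to show that, for each such $D$, the supremum is at least $\frac2\pi E(D)$.

\textbf{Step 1: the domains.} Let $D'\Subset D$ be a smooth domain, and let $d$ be the signed distance from $\partial D'$, positive outside $D'$. Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,0]$ and $\eta(1)=1$, such that $\eta''$ is positive and nondecreasing on $(0,\infty)$. Then $\eta'\le\eta''$ on $[0,1]$. For small $\eps>0$, the set
\[
\Omega=\{(x,y)\in\R^{N-1}\times\R:\ \Theta(x,y)<1\},\qquad
\Theta(x,y)=\eta\Big(\frac{d(x)}\eps\Big)+\frac{y^2}{\eps^2},
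\]
is a smooth bounded domain, and
\[
D'\times(-\eps,\eps)\subset\Omega\subset\Sigma:=D\times(-\eps,\eps).
\]
Its boundary is flat where $d<0$. At the other boundary points, the normal lies in the plane spanned by $\nabla d$ and $e_N$, and
\[
\nabla^2\Theta=\eps^{-2}\big(\eta''\,\nabla d\otimes\nabla d+2\,e_N\otimes e_N\big)+\eps^{-1}\eta'\,\nabla^2d .
\]
Since $\nabla^2d\,\nabla d=0$, the tangential trace of $\nabla^2\Theta$ is at least
\[
\eps^{-2}\min\{2,\eta''\}+\eps^{-1}\eta'\,\Delta d .
\]
This is nonnegative when $\eps$ is small enough, depending on $D'$. Hence $\Omega$ is mean convex.

\textbf{Step 2: their efficiency.} Let $\psi$ and $\psi_\Sigma$ be the positive first eigenfunctions of $\Omega$ and $\Sigma$. We extend $\psi$ by zero, and normalize both functions in the norm $\|\cdot\|$ of $L^2(\Sigma,\eps^{-1}dx\,dy)$. By domain monotonicity,
\[
0\le\lambda_1(\Omega)-\lambda_1(\Sigma)\le\delta:=\lambda_1(D')-\lambda_1(D).
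\]
For small $\eps$ the spectral gap of $\Sigma$ equals that of $D$. Expanding $\psi$ in eigenfunctions of $\Sigma$, we get $\|\psi-\psi_\Sigma\|\le C\sqrt\delta$. Here and below, $C$ depends only on $D$.

Let $P$ be the Dirichlet heat semigroup of $\Sigma$ at time $1$. By separation of variables, the operator $e^{\lambda_1(\Sigma)}P$ is bounded from $L^2(\Sigma,\eps^{-1}dx\,dy)$ to $L^\infty(\Sigma)$, uniformly in $\eps\le1$. Heat kernels increase with the domain, so that
\[
\psi\le e^{\lambda_1(\Omega)}P\psi\le e^\delta\big(\psi_\Sigma+C\sqrt\delta\big).
\]
The quantities $\sup\psi_\Sigma$, $\eps^{-1}\int_\Sigma\psi_\Sigma$ and $\eps^{-1}|\Sigma|$ do not depend on $\eps$. Therefore, for $\delta\le1$,
\[
E(\Omega)\ge\frac{\int_\Sigma\psi}{|\Sigma|\sup\psi}\ge E(\Sigma)-C\sqrt\delta=\frac2\pi E(D)-C\sqrt\delta .
\]
When $D'$ exhausts $D$ we have $\delta\to0$, and the conclusion follows.
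\end{proof}

\end{document}
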